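\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbf S}
\newcommand{\tS}{\tilde{\mathbf S}}
\newcommand{\bA}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fW}{\mathfrak W}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\title[Picard groups of Fermat surfaces]
{Generators of the Picard groups\\ of Fermat surfaces of arbitrary degree}
\author{Claude}
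\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Degtyarev, lines generate the Picard group of the Fermat
surface $\Phi_m$ if $m\le4$ or $m$ is prime to~$6$. We treat all degrees.
We write down explicit fractional combinations of the Aoki--Shioda curves and
prove that $\Pic\Phi_m$ is generated over~$\Z$ by the lines, these classes,
and pull-backs from Fermat surfaces of degree at most~$180$. The bound $180$
is sharp, and no pull-backs are needed unless $m$ is divisible by one of eight
numbers. We also show that the least degree of curves needed to generate
$\Pic\Phi_m$ is either~$1$ or of exact order~$m^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
The ground field is~$\C$. For $m\ge3$, consider the Fermat surface
\[
\Phi_m:=\{z_0^m+z_1^m+z_2^m+z_3^m=0\}\subset\mathbb P^3
\]
and the subgroup $\bS_m\subset\Pic\Phi_m$ spanned by its $3m^2$ lines.
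Shioda~\cite{Shioda} showed that $\bS_m$ has finite index exactly when $m\le4$
or $\gcd(m,6)=1$. Degtyarev~\cite{Deg} proved that
\begin{equation}\label{eq.Deg}
\Tors(\Pic\Phi_m/\bS_m)=0\quad\text{for all $m$},
\end{equation}
so that $\Pic\Phi_m=\bS_m$ in these degrees; for $m\le100$ prime to~$6$, this
had been verified in~\cite{SSvL}. The analogues of~\eqref{eq.Deg} for Delsarte
surfaces and in higher dimensions are studied in~\cite{Delsarte,DS}.
For the other degrees, Aoki and Shioda~\cite{AS} found curves which, with the
lines, span $(\Pic\Phi_m)\otimes\Q$ up to the contribution of finitely many
exceptional characters. Our goal is to find generators over the integers.

Let $\eta:=\exp(\pi\ii/m)$ and $\zeta:=\eta^2$. To an index $n=2,3,4$ we
attach the number $r=2,3,2$, respectively. If $r\mid m$, put $d:=m/r$ and
define a curve $C_n\subset\Phi_m$ by
\begin{equation}\label{eq.curves}
\begin{aligned}
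C_2&\colon& z_3^2&=2^{1/d}z_0z_1,& z_0^d+z_1^d&=\ii z_2^d,\\
C_3&\colon& z_3^3&=\eta^33^{1/d}z_0z_1z_2,& z_0^d+z_1^d+z_2^d&=0,\\
C_4&\colon& z_3^4&=8^{1/d}z_0z_1z_2^2,& 2z_2^m+z_3^m&=2\ii z_2^d(z_0^d-z_1^d).
\end{aligned}
\end{equation}
Let $t_i$ be the automorphism multiplying $z_i$ by~$\zeta$. These
automorphisms generate a group $G\cong(\Z/m)^3$, and pull-back makes
$\Pic\Phi_m$ a module over
\[
\Lambda:=\Z[t_0,t_1,t_2,t_3]/(t_0t_1t_2t_3-1).
\]
The images of the curves $C_n$ under~$G$ and under the permutations of the
coordinates are the \emph{Aoki--Shioda curves}. They correspond to the
following families of characters of~$\Lambda$, where $\omega$ is either of the
primitive cube roots of unity:
\[
\chi_2(t):=(t,-t,-1,t^{-2}),\quad
\chi_3(t):=(t,\omega t,\omega^2t,t^{-3}),\quad
\chi_4(t):=(t,-t,-t^2,t^{-4}).
\]
Write $u:=t^r$, $\epsilon:=\gcd(d,2)$, and $[l]:=t^l-t^{-l}$, and put
\begin{gather*}
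\rho_2:=\frac{t^d[\epsilon]}{[1]^3[2][3][4]},\qquad
\rho_4:=\frac{t^d[\epsilon]}{[1][2][3][4][5][6]},\\
\rho_3:=\frac{u^\epsilon-1}{(u-1)(u^2-1)(u^4-1)}.
\end{gather*}
To cancel the poles of these functions, we use two ideals of~$\Lambda$.
\begin{itemize}
\item
$\fa_2$ consists of the elements which vanish at all permutations of
$\chi_2(t)$ with $t^m=1$ and $u$ of order $3$ or~$4$, vanish at all
permutations of $\chi_4(t)$ with $t^m=1$ and $u$ of order $5$ or~$6$, and, if
$6\mid m$, lie in the ideal $(\sigma_2-1,\sigma_1+\sigma_3,\sigma_1^2)$. Here
the $\sigma_i$ are the elementary symmetric polynomials in $t_0,\dots,t_3$.
\item
$\fa_3$ consists of the elements which vanish at all permutations of
$\chi_3(t)$ with $t^m=1$ and $u$ of order~$4$.
\end{itemize}
These ideals depend only on $\gcd(m,120)$, and both equal~$\Lambda$ unless $m$
is divisible by $6$, $8$, or~$10$. Let $\fW_2\subset\mathfrak S_4$ be the
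alternating group and $\fW_3\subset\fW_2$ the Klein four-group. For
$r\mid m$ and $g\in\fa_r$, define
\begin{equation}\label{eq.Theta}
\Theta_r(g):=\sum_n\sum_{w\in\fW_r}
 w\bigl(\rho_n(t)\,g(w\chi_n(t))\cdot C_n\bigr)
 \in(\Pic\Phi_m/\bS_m)\otimes\Q,
\end{equation}
where $n=2,4$ if $r=2$ and $n=3$ if $r=3$. A rational function is applied
to~$C_n$ by means of the substitution $t=t_0$, $\omega=t_1/t_0$; see
\S\ref{proof.primitive} for the precise meaning. By~\eqref{eq.Deg}, the group
$\Pic\Phi_m/\bS_m$ is a lattice in the vector space in~\eqref{eq.Theta}.

For $e\mid m$, let $\pr_e\colon\Phi_m\to\Phi_e$ be the map
$(z_i)\mapsto(z_i^{m/e})$.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
For every $m\ge3$, the classes $\Theta_r(g)$ belong to $\Pic\Phi_m/\bS_m$.
Let $\tS_m\subset\Pic\Phi_m$ be generated by the lines and by lifts of these
classes. Then
\[
\Pic\Phi_m=\tS_m+\sum_{e\mid m,\ e\le180}\pr_e^*\Pic\Phi_e,
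\]
and $180$ cannot be replaced with a smaller number. One has
$\Pic\Phi_m=\tS_m$ if and only if $m$ is divisible by none of
$12$, $14$, $15$, $18$, $20$, $21$, $66$, $78$.
\end{theorem}

The maps $\Theta_r$ are $\Lambda$-linear, so $\tS_m$ is generated by a number
of $G$-orbits bounded independently of~$m$. The first step towards
Theorem~\ref{th.main} is the following extension of~\eqref{eq.Deg}.

\begin{theorem}[see \S\ref{proof.primitive}]\label{th.primitive}
For every $m\ge3$, the classes $\Theta_r(g)$ are integral, the group $\tS_m$
contains the Aoki--Shioda curves, and $\Tors(\Pic\Phi_m/\tS_m)=0$.
\end{theorem}

In many degrees, including all powers of $2$ and~$3$, one or two orbits
suffice.

\begin{corollary}[see \S\ref{proof.cor}]\label{cor.explicit}
In each of the following cases, $\Pic\Phi_m$ is generated by the lines and the
$G$-orbits of lifts of the classes indicated.
\begin{enumerate}
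\item
If $m=3d$ is prime to~$70$, take the single class
\[
\frac1d\sum_{i=0}^3\sum_{j=1}^{d-1}\frac{j(d-j)}2\,C_{ij},\qquad
C_{ij}\colon\ z_i^3=\eta^{6j+3}3^{1/d}\prod_{k\ne i}z_k,\quad
\sum_{k\ne i}z_k^d=0.
\]
\item
If $m$ is even, prime to~$105$, and not divisible by~$8$, take $\Theta_2(1)$.
\item
If $m$ is prime to~$105$ and divisible by~$8$, take $\Theta_2(\sigma_2)$ and
$\Theta_2(\sigma_1+\sigma_3+2)$.
\end{enumerate}
\end{corollary}

The Aoki--Shioda curves have degree $O(m)$. The next theorem shows that our
generators cannot be replaced with any curves of comparable degree.

\begin{theorem}[see \S\ref{S.degree}]\label{th.degree}
Let $\kappa(m)$ be the least integer such that $\Pic\Phi_m$ is generated by
curves of degree at most $\kappa(m)$. There are absolute constants
$c_1,c_2>0$ such that
\[
c_1m^2<\kappa(m)\le c_2m^2\quad\text{whenever $m>4$ and $\gcd(m,6)>1$}.
\]
Moreover, for every~$m$, each curve of degree at most $c_1m^2$ in~$\Phi_m$ is
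linearly equivalent to an integral combination of lines and Aoki--Shioda
curves.
\end{theorem}

In the remaining degrees, $\kappa(m)=1$ by~\cite{Deg}.

Two things are not done here. We give the new generators as divisor classes
modulo lines, without equations of curves representing them. Also, we do not
construct curves for the exceptional characters: the finitely many groups
$\Pic\Phi_e$, $e\le180$, enter Theorem~\ref{th.main} as the lattices
described homologically by~\eqref{eq.Pic} below.

\subsection{An outline of the proof}
As in the work of Degtyarev and Shimada~\cite{DS} on linear subspaces, we
record a divisor by its intersections with the translates of Pham's
cycle~\cite{Pham,Looijenga}. In \S\ref{S.prelim}, this identifies
$\Pic\Phi_m/\bS_m$ with the dual of the coordinate ring of the set of
indecomposable Hodge characters. In \S\ref{S.standard}, we compute the classes
of the curves~$C_n$ and observe that the permutations of the families $\chi_n$
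form two disjoint complete intersections over~$\Z$. The dual module is
therefore described by a residue formula, which turns out to
be~\eqref{eq.Theta}. In \S\ref{S.proof}, we study how the exceptional
characters meet these complete intersections modulo primes.
Theorem~\ref{th.degree} is proved in \S\ref{S.degree}.

\section{Preliminaries}\label{S.prelim}

\subsection{Prerequisites}
A \emph{character} is a point $\chi\in(\C^*)^4$ whose coordinates have
product~$1$. Elements of~$\Lambda$ are functions on characters, and
$J(\Sigma)\subset\Lambda$ denotes the ideal of a set~$\Sigma$. If $\Sigma$ is
a finite Galois invariant set of characters of finite order, then
$\cO(\Sigma):=\Lambda/J(\Sigma)$ is a free abelian group of rank $|\Sigma|$.
We identify $M(\Sigma):=\Hom(\cO(\Sigma),\Z)$ with the lattice of
\emph{integral measures} on~$\Sigma$, that is, of functions
$\mu\colon\Sigma\to\C$ such that
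\[
\sum_{\chi\in\Sigma}\mu(\chi)f(\chi)\in\Z\quad\text{for all $f\in\Lambda$}.
\]
The ring $\Lambda$ acts on $M(\Sigma)$ by multiplication. Measures are
extended by zero, so that $M(\Sigma')$ is a primitive subgroup of $M(\Sigma)$
whenever $\Sigma'\subset\Sigma$.

We use \emph{Euler's lemma}, cf.~\cite[III, \S6]{Serre}. Let $B=A[x]/(p)$ with
$p$ monic. Then $\Hom_A(B,A)$ is a free $B$-module, generated by the
functional which takes the coefficient of $x^{\deg p-1}$. Wherever $p$ has
simple roots, this functional is $f\mapsto\sum_{p(x)=0}f(x)/p'(x)$. For a
tower of such extensions, the composition of these functionals generates the
dual module.

\subsection{The Pham cycle}
Let $h\in H_2(\Phi_m)$ be the class of a plane section, and let
\[
\Delta:=\bigl\{[s_0:s_1:s_2:\eta]\bigm|s_i\ge0,\ s_0^m+s_1^m+s_2^m=1\bigr\},
\qquad
\delta:=\prod_{i=0}^2(t_i-1)_*\Delta.
\]
In the chart $z_3=\eta$, put $x_i:=z_i^m$. Then $x:=x_0-x_1$ and $y:=x_2$ are
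local coordinates on~$\Phi_m$ along the interior of~$\Delta$, and they are
real on~$\Delta$. We orient $\Delta$ so that a complex curve meets it with
index $\sgn\operatorname{Im}(dy/dx)$.

Let $X_m$ be the set of characters of order dividing~$m$ with no coordinate
equal to~$1$, and let $Q:=\prod_{i=0}^3(1-t_i)$. By~\cite{Pham}, see
\cite[Corollary 2.2]{Looijenga}, the translates of~$\delta$ generate
$h^\perp\subset H_2(\Phi_m)$, and
\begin{equation}\label{eq.Pham}
\delta\cdot f_*\delta=-m^{-3}\sum_{\chi\in X_m}Q(\chi)f(\chi),
\qquad f\in\Lambda.
\end{equation}
Since $h^\perp$ is nondegenerate, it is isomorphic to $\cO(X_m)$. Since
$H_2(\Phi_m)$ is unimodular and $h$ is primitive, we obtain an isomorphism
\[
H_2(\Phi_m)/\Z h\cong M(X_m),\quad D\mapsto\mu_D,\qquad
D\cdot f_*\delta=\sum_\chi\mu_D(\chi)f(\chi).
\]
Clearly, $\mu_{f^*D}=f\mu_D$. The map $\pr_e$ commutes with the $t_i$ and
takes $\Delta$ onto the corresponding triangle in~$\Phi_e$. Hence,
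\begin{equation}\label{eq.pullback}
\mu_{\pr_e^*D}=\mu_D.
\end{equation}

\begin{lemma}\label{lem.sign}
For $w\in\mathfrak S_4$, one has $w_*\delta=\sgn(w)\delta$. Consequently,
$\mu_{wD}(w\chi)=\sgn(w)\mu_D(\chi)$.
\end{lemma}

\begin{proof}
This is clear if $w$ fixes the index~$3$, so it suffices to show that the
transposition $(2\,3)$ takes $\delta$ to $\pm\delta$. The cycle $\delta$ is
the sphere formed by the points $[z_0:z_1:z_2:1]\in\Phi_m$ with
$z_i\in\R_{\ge0}\eta^{\pm1}$. For such a point, write $a:=|z_0|^m+|z_1|^m$ and
$z_2=(1-a)^{1/m}\eta^{s}$, $s=\pm1$. Keep $z_0,z_1$ fixed and, for
$\lambda\in[0,1]$, define $z_2,z_3$ by
\[
z_2^m=\lambda a-(1-a)e^{-\pi\ii s\lambda},\qquad
z_3^m=(1-\lambda)a+(1-a)e^{-\pi\ii s\lambda},
\]
choosing the roots with $s\arg z_2$ and $-s\arg z_3$ in $[0,\pi/m]$. The
result does not depend on~$s$ if $a=1$, so this is a homotopy of the sphere
in~$\Phi_m$. It starts at the inclusion and ends at the map with $z_2=1$ and
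$z_3=(1-a)^{1/m}\eta^{-s}$, which is a homeomorphism onto $(2\,3)\delta$.
\end{proof}

\subsection{Hodge characters}\label{s.Hodge}
Put
\[
F:=\sigma_1-\sigma_3=t_0^{-1}(t_0t_1-1)(t_0t_2-1)(t_0t_3-1).
\]
Let $\Gamma_n$ be the curve parametrized by~$\chi_n$, with both values
of~$\omega$ allowed if $n=3$. Its coordinate ring $\Lambda/J(\Gamma_n)$ is
$R[t^{\pm1}]$, where $R:=\Z$ for $n=2,4$ and $R:=\Z[\omega]$ for $n=3$. Let
$Z_2$ be the union of the $24$ curves $w\Gamma_2$, $w\Gamma_4$, $w\in\fW_2$,
let $Z_3$ be the union of the four curves $w\Gamma_3$, $w\in\fW_3$, and let
$Z:=Z_2\cup Z_3$. These unions are $\mathfrak S_4$-invariant. Define
\[
L_m:=X_m\cap\{F=0\},\qquad Y_m:=(X_m\cap Z)\smallsetminus L_m.
\]
The elements of $L_m$ and $Y_m$ are the \emph{decomposable} and
\emph{standard} characters, respectively. Note that $F$ vanishes at every
point of~$Z$ with a coordinate equal to~$1$, and that $X_m\cap Z_r$ is empty
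unless $r\mid m$.

We need the following classification \cite{MN,Shioda,Aoki}; see
also~\cite{Terasoma}. The characters occurring in
$(\bS_m/\Z h)\otimes\C$ are those in~$L_m$. The characters occurring in
$(\Pic\Phi_m/\Z h)\otimes\C$ are those in the disjoint union
$L_m\cup Y_m\cup E_m$, where $E_m:=E\cap X_m$ and $E$ is a fixed finite set of
\emph{exceptional} characters. The orders of the exceptional characters are
\begin{equation}\label{eq.orders}
\begin{gathered}
12,\ 14,\ 15,\ 18,\ 20,\ 21,\ 24,\ 28,\ 30,\ 36,\ 40,\\
42,\ 48,\ 60,\ 66,\ 72,\ 78,\ 84,\ 90,\ 120,\ 156,\ 180.
\end{gathered}
\end{equation}
The set $E$ is listed in \cite[Appendix]{Terasoma}. We use five rows of that
list. In row~$e$, a quadruple $(a_i)$ stands for the orbit of
$(\exp(2\pi\ii a_i/e))$ under permutations and Galois conjugation:
\begin{equation}\label{eq.table}
\begin{array}{rl}
12\colon&(1,4,9,10),\ (1,6,8,9);\\
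18\colon&(1,6,14,15),\ (1,7,12,16),\ (1,9,12,14);\\
24\colon&(1,6,19,22),\ (1,8,17,22),\ (1,8,19,20),\ (1,11,17,19),\\
 &(1,12,16,19),\ (1,12,17,18),\ (1,13,16,18),\ (2,9,16,21);\\
36\colon&(1,19,24,28),\ (2,9,28,33);\\
48\colon&(1,25,32,38),\ (1,25,34,36).
\end{array}
\end{equation}

The group $\Pic\Phi_m$ is primitive in $H_2(\Phi_m)$, and so is $\bS_m$
by~\eqref{eq.Deg}. Therefore,
\begin{equation}\label{eq.Pic}
\Pic\Phi_m/\Z h=M(L_m\cup Y_m\cup E_m),\qquad \bS_m/\Z h=M(L_m).
\end{equation}

\subsection{The quotient by the lines}

\begin{lemma}\label{lem.F}
One has $J(L_m)=J(X_m)+(F)$.
\end{lemma}

\begin{proof}
Let $y_i:=t_0t_i-1$, $\Pi_i:=\{y_i=0\}$, $i=1,2,3$, and
$\varphi(t):=(t^m-1)/(t-1)$. The coordinate ring of $\Pi_i$ is the ring of
Laurent polynomials in two of the variables, say $a,b$, and the ideal of
$X_m\cap\Pi_i$ in this ring is $(\varphi(a),\varphi(b))$.

Let $f\in J(L_m)$. Subtracting an element of $J(X_m)$, we can assume that
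$y_1\mid f$. The restriction of~$f$ to~$\Pi_2$, written in terms of $t_0,t_1$,
lies in $(\varphi(t_0),\varphi(t_1))$ and is divisible by~$y_1$. Subtracting
it, we can assume that $y_1y_2\mid f$.

On~$\Pi_3$, use the coordinates $a=t_0$, $b=t_1$, and put $\alpha:=a+a^{-1}$,
$\beta:=b+b^{-1}$. Then $y_1y_2=a(\alpha-\beta)$, so that $f|_{\Pi_3}$ lies in
\[
K:=(\varphi(a),\varphi(b))\cap(\alpha-\beta).
\]
Let $K'\subset K$ be the restriction to~$\Pi_3$ of the ideal
$J(X_m)\cap(y_1y_2)$. If $f|_{\Pi_3}\in K'$, then $f\in J(X_m)+(F)$.

Suppose that $m$ is even. Then $\varphi(t)=t^{m/2-1}V(t)$, where
$V(t)=(t+1)U(t+t^{-1})$ for a monic polynomial~$U$. If $AV(a)+BV(b)\in K$,
then $A(a+1)+B(b+1)$ is divisible by $\alpha-\beta=(a+1)^2/a-(b+1)^2/b$. It
follows that $K$ is generated by
\[
(a+1)V(a)-a(1+b^{-1})V(b),\qquad(b+1)V(a)-(a+1)V(b).
\]
Put $V_i:=V(t_i)\in J(X_m)$. Using $V(t^{-1})=t^{-1}V(t)$, one checks that
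\[
V_0-t_0V_1-t_0V_2+t_0t_3^{-1}V_3,\qquad
t_1V_0-V_1-t_0t_1V_2+t_3^{-1}V_3
\]
vanish on $\Pi_1\cup\Pi_2$ and restrict to these two generators on~$\Pi_3$.
Thus, $K'=K$.

Suppose that $m$ is odd. Then $\varphi(t)=t^{(m-1)/2}U(t+t^{-1})$, and $K$ is
generated by $(\alpha-\beta)U(\alpha)\in K'$ and $U(\alpha)-U(\beta)$. With
$U_i:=U(t_i+t_i^{-1})$, the element $U_0-U_1-U_2+U_3$ vanishes on
$\Pi_1\cup\Pi_2$ and restricts to $2(U(\alpha)-U(\beta))$. Hence,
$2f\in J(X_m)+(F)$. On the other hand, $\prod_{i=1}^3(m-\varphi(t_0t_i))$ is
divisible by~$F$ and equals $m^3$ on $X_m\smallsetminus L_m$. Hence, also
$m^3f\in J(X_m)+(F)$.
\end{proof}

\begin{proposition}\label{prop.nu}
The map $D\mapsto\nu_D:=F\mu_D$ induces an isomorphism of $\Lambda$-modules
$\Pic\Phi_m/\bS_m\cong M(Y_m\cup E_m)$.
\end{proposition}

\begin{proof}
The function $F$ vanishes on $L_m$ and has no zeros on
$\Sigma:=Y_m\cup E_m$. By Lemma~\ref{lem.F}, the sequence of free abelian
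groups
\[
0\longrightarrow\cO(\Sigma)\overset{F}\longrightarrow\cO(L_m\cup\Sigma)
\longrightarrow\cO(L_m)\longrightarrow0
\]
is exact. Dualize it and use~\eqref{eq.Pic}.
\end{proof}

\section{The standard classes}\label{S.standard}

\subsection{The Aoki--Shioda curves}

\begin{proposition}\label{prop.curves}
The measure $\mu_{C_n}$ is supported on~$\Gamma_n$. Its value $\mu_n(t)$ at
$\chi_n(t)$, $t^m=1$, is
\[
\mu_2(t)=\frac{[1]}m,\qquad
\mu_3(t)=\pm\frac{t^3-1}{m(\omega-\omega^2)},\qquad
\mu_4(t)=\frac{[2]}m,
\]
where the sign depends on neither $t$ nor~$\omega$.
\end{proposition}

\begin{proof}
On~$\Phi_m$, the second equation of~$C_n$ in~\eqref{eq.curves} implies the
$d$-th power of the first one. For $n=2,3$, this is immediate. For $n=4$, use
the identity
\[
4z_2^m\sum_{i=0}^3 z_i^m=(2z_2^m+z_3^m)^2+4z_2^m(z_0^d-z_1^d)^2
 -(z_3^{2m}-8z_0^dz_1^dz_2^m).
\]
Hence, near each of its points with $z_3\ne0$, the curve $C_n$ is cut out
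in~$\Phi_m$ by the second equation alone.

Let $g=t_0^at_1^bt_2^c$. At a point of $g^{-1}(C_n)\cap\Delta$, taking
absolute values in the first equation gives
$x_0x_1x_2^{n-2}=\frac14,\frac1{27},\frac1{64}$ for $n=2,3,4$, respectively.
This is the maximum of $x_0x_1x_2^{n-2}$ on~$\Delta$, and it is attained only
at the point $p_n$ with $(x_0,x_1,x_2)=\frac1n(1,1,n-2)$. The first equation
holds at $g(p_n)$ if and only if, respectively,
\[
a+b\equiv1,\qquad a+b+c\equiv0,\qquad a+b+2c\equiv2\pmod m.
\]
Assume that the relevant congruence holds.

Let $n=4$. Then $a\equiv b\pmod2$, and near $p_4$ the curve $g^{-1}(C_4)$ is
given by
\[
2x_2-1=2\ii(-1)^{b+c}\sqrt{x_2}\,(\sqrt{x_0}-\sqrt{x_1}).
\]
It meets $\Delta$ transversally with index $(-1)^{b+c}$. Thus, for all~$g$,
\[
C_4\cdot g_*\Delta=\frac1m\sum_{t^m=1}t^{-2}g(\chi_4(t)).
\]
To pass from $\Delta$ to~$\delta$, multiply by
$(t_0-1)(t_1-1)(t_2-1)=t^4-1$.

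Let $n=3$, and take $\omega=\zeta^d$. The local equation is
$\omega^ax_0^{1/3}+\omega^bx_1^{1/3}+\omega^cx_2^{1/3}=0$. It holds at~$p_3$
if and only if $b\not\equiv c\pmod3$. The tangent directions for
$b-c\equiv1$ and $b-c\equiv-1$ are non-real and complex conjugate. Hence, the
index is $\pm(\omega^{b-c}-\omega^{c-b})/(\omega-\omega^2)$, and
\[
C_3\cdot g_*\Delta=\pm\frac1m\sum_\omega\sum_{t^m=1}
 \frac{g(\chi_3(t))}{\omega-\omega^2}
\]
for all~$g$. Now multiply by $(t_0-1)(t_1-1)(t_2-1)=t^3-1$.

Let $n=2$. The point $p_2$ lies on an edge of~$\Delta$, but it is interior to
the chain $\Delta':=(t_2-1)_*\Delta$. In the local coordinates
$x':=z_0^d-z_1^d$ and~$z_2$, we have $\Delta=\R\times\R_{\ge0}$ and
$t_2\Delta=\R\times\zeta\R_{\ge0}$, and the curve is
$x'=\ii(-1)^{a+c}z_2^d$. Perturb it to
$x'=\ii(-1)^{a+c}(z_2^d-\lambda)$ with $\lambda>0$ small. Since $\zeta^d=-1$,
the new curve misses $t_2\Delta$. It meets $\Delta$ once, with index
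$-(-1)^{a+c}=(-1)^{b+c}$. Thus, for all~$g$,
\[
C_2\cdot g_*\Delta'=-\frac1m\sum_{t^m=1}t^{-1}g(\chi_2(t)),
\]
and it remains to multiply by $(t_0-1)(t_1-1)=1-t^2$.
\end{proof}

\begin{corollary}\label{cor.curves}
One has $M(X_m\cap\Gamma_n)=R[t]\,\mu_{C_n}$.
\end{corollary}

\begin{proof}
We have $\cO(X_m\cap\Gamma_n)=R[t]/(p)$, where $p=(t^m-1)/(t^k-1)$ and
$k=\gcd(m,n)$. By Euler's lemma, the dual module is generated by
$1/p'=t(t^k-1)/m$, divided by $\omega-\omega^2$ if $n=3$. If $k\ne n$, then
$n=4$, $k=2$, and $d$ is odd, so that the extra factor $t^2+1$ is a unit.
\end{proof}

\subsection{Two complete intersections}\label{s.ci}
For $r=2$, put $v:=-\sigma_2$, $s:=\sigma_1+\sigma_3$, and
\begin{align*}
q_1&:=\bigl(s-(v-2)\bigr)\bigl(s-(v-2)(v+1)\bigr),\\
q_2&:=\sigma_1\sigma_3+(v+2)s-(v-2)(v+1).
\end{align*}
On $\Gamma_2$ and~$\Gamma_4$, one has
\[
v=u+u^{-1},\qquad\sigma_1=(u^{-1}-1)\lambda,\qquad\sigma_3=(u-1)\lambda,
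\]
where $\lambda=1$ on~$\Gamma_2$ and $\lambda=v+1$ on~$\Gamma_4$. Hence, $q_1$
and $q_2$ vanish on~$Z_2$. The ring $\cO_2:=\Lambda/(q_1,q_2)$ is obtained
from $A_2:=\Z[v]$ by adjoining, one after another, the roots $s$, $\sigma_1$,
$t_0$, $t_1$, $t_2$ of monic polynomials of degrees $2$, $2$, $4$, $3$, $2$.
Thus, it is free of rank~$96$ over~$A_2$. The product of the derivatives of
these polynomials is
\[
j:=\frac{\partial q_1}{\partial s}\cdot F\cdot\prod_{i<k}(t_i-t_k).
\]

For $r=3$, put $v:=\sigma_3$. On~$\Gamma_3$, one has
$(\sigma_1,\sigma_2,\sigma_3)=(u^{-1},0,u)$. In the same way,
$\cO_3:=\Lambda/(\sigma_2,\sigma_1\sigma_3-1)$ is free of rank~$24$ over
$A_3:=\Z[v^{\pm1}]$, with $j:=\prod_{i<k}(t_i-t_k)$.

Over a general value of~$v$, the curve $Z_r$ has $96$ or $24$ points,
respectively. Hence, $\cO_r=\Lambda/J(Z_r)$. Modulo $J(Z_3)$, one has
$q_1=(s+2)^2$ and $q_2=2(s+2)-1$. Therefore,
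\begin{equation}\label{eq.disjoint}
J(Z_2)+J(Z_3)=\Lambda.
\end{equation}
By Euler's lemma, $\Hom_{A_r}(\cO_r,A_r)$ is freely generated over $\cO_r$ by
a functional~$\tau$ whose value at a general~$v$ is
\begin{equation}\label{eq.tau}
\tau(f)(v)=\sum_{\chi\in Z_r,\ v(\chi)=v}f(\chi)/j(\chi).
\end{equation}
The function $j$ is invariant under even permutations. Substituting
$\chi_n(t)$, we find
\begin{equation}\label{eq.j}
\begin{array}{lll}
n=2\colon&F=-[2],&j=-2[1]^2[2][3][4],\\[2pt]
n=3\colon&F=u^{-1}-u,&j=3(\omega-\omega^2)(u^2-u^{-2}),\\[2pt]
n=4\colon&F=-[2][3]/[1],&j=-2[1]^2[4][5][6].
\end{array}
\end{equation}
(For $n=2$ and $n=4$, respectively, $\partial q_1/\partial s$ equals
$\mp[1]^2[4]/[2]$, and $\prod(t_i-t_k)$ equals $-2[2][3]$ and
$2[1][5][6]/[3]$.)

Away from $u=\pm1$, the function $v$ is a local coordinate on each component
of~$Z_r$. We call a point with $u\ne\pm1$ and $j=0$ a \emph{node}.
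By~\eqref{eq.j}, the nodes are the points where the order of~$u$ is $3$ or~$4$
(for $n=2$), $4$ (for $n=3$), or $3$, $4$, $5$, or~$6$ (for $n=4$). The nodes
with $u$ of order~$4$ are the same for $n=2$ and $n=4$. All these zeros of~$j$
are simple, so exactly one factor of~$j$ vanishes at a node. Consequently, the
fiber of~$v$ has local algebra $\C[x]/(x^2)$ there, and exactly two components
pass through a node. The function $F$ vanishes only at the nodes with $n=4$
and $u$ of order~$3$, which we call \emph{decomposable}.

\subsection{Proof of Theorem~\ref{th.primitive}}\label{proof.primitive}
We first make~\eqref{eq.Theta} precise. By Propositions~\ref{prop.nu}
and~\ref{prop.curves}, for $f\in\Lambda\otimes\Q$, the class of $f^*C_n$ in
$(\Pic\Phi_m/\bS_m)\otimes\Q$ depends only on the values of~$f$ on
$Y_m\cap\Gamma_n$. Hence, we can apply to $C_n$ any rational function of~$t$
over $R\otimes\Q$ that has no poles on this set. The poles of~$\rho_n$ on
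$Y_m\cap\Gamma_n$ are simple and lie at the nodes, where every $g\in\fa_r$
vanishes. Thus, $\Theta_r(g)$ is well defined.

Fix $r\mid m$, and let $\psi(v)\in\Z[v]$ be the monic polynomial with simple
roots at the values of~$v$ for which $u^d=1$, $u\ne\pm1$. This polynomial and
its derivative at a root are given by
\begin{equation}\label{eq.psi}
\begin{array}{lll}
r=2\colon&\psi=[d]/[\epsilon],&1/\psi'=2t^d[2][\epsilon]/m,\\[2pt]
r=3\colon&\psi=(u^d-1)/(u^\epsilon-1),&1/\psi'=u(u^\epsilon-1)/d.
\end{array}
\end{equation}
Let $B:=\cO_r/(\psi)$. The complex points of~$B$ are those of $Y_m\cap Z_r$
and, if $r=2$ and $6\mid m$, the decomposable nodes. By Euler's lemma,
$g\mapsto\lambda_g$ is an isomorphism $B\cong\Hom(B,\Z)$, where
\[
\lambda_g(f):=\sum_{\psi(v)=0}\frac{\tau(fg)(v)}{\psi'(v)}.
\]

We claim that $\lambda_g\in M(Y_m\cap Z_r)$ if and only if $g\in\fa_r$. The
first condition means that $\lambda_g$ kills the maximal ideal of the local
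factor of $B\otimes\C$ at each node in~$Y_m$, and that it kills the whole
local factor at each decomposable node. The pairing $(f,g)\mapsto\lambda_g(f)$
is nondegenerate on each local factor. Hence, the condition says that $g$
vanishes at the nodes in~$Y_m$ and is zero in the local factors at the
decomposable nodes. At the latter, $v=-1$, $q_1=s(s+3)$, and $s=0$, so that
$q_2=-\sigma_1^2$. The product of these factors is therefore
\[
\bigl(\Lambda/(\sigma_2-1,\sigma_1+\sigma_3,\sigma_1^2)\bigr)\otimes\C.
\]
The ring in parentheses is free over~$\Z$, and the claim follows.

Let $g\in\fa_r$. Then, on each component of~$Z_r$, the function $g/j$ is
regular over the roots of~$\psi$. Passing to the limit in~\eqref{eq.tau}, we
see that the mass of $\lambda_g$ at $\chi\in Y_m\cap Z_r$ is the sum of the
values of $(g/j)/\psi'$ along the components through~$\chi$. On the other
hand, by Lemma~\ref{lem.sign} and Proposition~\ref{prop.curves}, the mass of
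$\nu_{\Theta_r(g)}$ at~$\chi$ is the same sum for the functions
$(g/j)\cdot jF\rho_n\mu_n$. From~\eqref{eq.j}, we get
\[
jF\rho_n\mu_n=\frac{2t^d[2][\epsilon]}m\quad(n=2,4),\qquad
jF\rho_3\mu_3=\mp\frac{u^\epsilon-1}{du^3}.
\]
Comparing this with~\eqref{eq.psi}, we conclude that
\[
\nu_{\Theta_2(g)}=\lambda_g,\qquad
\nu_{\Theta_3(g)}=\mp\sigma_3^{-4}\lambda_g.
\]
Since $\sigma_3$ is a unit in~$\cO_3$, the map $\Theta_r$ is
$\Lambda$-linear and its image corresponds to $M(Y_m\cap Z_r)$ under the
isomorphism of Proposition~\ref{prop.nu}. In particular, this image is
integral. By~\eqref{eq.disjoint}, one has
$M(Y_m)=M(Y_m\cap Z_2)\oplus M(Y_m\cap Z_3)$. Hence,
\begin{equation}\label{eq.tS}
\nu(\tS_m/\bS_m)=M(Y_m).
\end{equation}
This is a primitive subgroup of $M(Y_m\cup E_m)$, and it contains $\nu_C$ for
each Aoki--Shioda curve~$C$.
\qed

\section{Proof of the main theorem}\label{S.proof}

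\subsection{The exceptional characters modulo a prime}\label{s.local}
Fix a prime~$p$ and an embedding $\bar\Q\subset\bar\Q_p$, and let $W$ be the
ring of integers of the maximal unramified extension of~$\Q_p$. Let $P$ be a
character of order~$k$ prime to~$p$, and let $\Lambda_P$ be the local ring of
$\Lambda\otimes W$ at the reduction of~$P$. For a set~$\Sigma$ of characters
of finite order, let $\Sigma_P$ be the subset of those whose prime-to-$p$ part
is~$P$. If $\Sigma$ is finite and Galois invariant, then $J(\Sigma)\Lambda_P$
is the ideal of~$\Sigma_P$, and $M(\Sigma)\otimes W$ is the direct sum of its
localizations $M(\Sigma)_P$. In this subsection, all ideals are taken
in~$\Lambda_P$.

\begin{lemma}\label{lem.local}
Assume that $E_P\ne\varnothing$, and let $e$ be the greatest number of the
form $kp^a$ not exceeding~$180$. Then $J(Y_e)\subset\fb:=J(Z)+J(E)$.
\end{lemma}

\begin{proof}
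By a \emph{branch} we mean an irreducible component of~$Z$ over~$W$ that
passes through the reduction of~$P$. Its coordinate ring is $W[t^{\pm1}]$, or
$W[\omega][t^{\pm1}]$ if $n=p=3$. An element of $\Lambda_P$ lies in $J(Z)$ if
and only if it vanishes on all branches. We can assume that a branch exists.
By~\eqref{eq.disjoint}, all branches have the same~$r$.

If $p\ne r$, the coefficients of~$\chi_n$ have order prime to~$p$; hence,
every branch contains $P$ itself, and $r\mid k$. If $p=r$, then $kr\le180$
by~\eqref{eq.orders}. Thus, $r\mid e$ in both cases. Since $E_P\subset X_e$,
the ideal $\fb$ contains $g^e-1$ for each monomial~$g$.

By \eqref{eq.orders} and~\eqref{eq.table}, the assumption $E_P\ne\varnothing$
rules out the following:
\begin{equation}\label{eq.excluded}
k=1;\qquad p=5,\ k=2;\qquad p=3,\ P=(t,t,t,t).
\end{equation}

\smallskip
\emph{Case 1\/}: $F(P)\ne0$.
Then $F$ is a unit in~$\Lambda_P$, and each $f\in J(Y_e)$ is a multiple of
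$t^e-1$ on every branch. Modulo~$\fb$, we can make $f$ vanish on any one
branch. Take a second branch, and suppose that the vectors of exponents of~$t$
in the two parametrizations are linearly independent modulo~$p$. Choose a
monomial~$g$ with exponent~$0$ on the first branch and exponent prime to~$p$
on the second. Then $g^e-1$ vanishes on the first branch and is a unit
multiple of $t^e-1$ on the second. Hence, modulo~$\fb$, we can make $f$
vanish on both, keeping it in $J(Y_e)$.

If $p\ne r$, then either the branch is unique or $P$ is a node. At a node, the
two exponent vectors are, up to a common permutation, one of the pairs
\begin{gather*}
(1,1,0,-2),\ (-2,1,0,1);\qquad(1,1,-2,0),\ (1,1,2,-4);\\
(1,1,2,-4),\ (-4,1,2,1);\qquad(1,1,2,-4),\ (1,1,-4,2);\\
(1,1,1,-3),\ (-3,1,1,1).
\end{gather*}
The corresponding order of~$u$ is $3$, $4$, $5$, $6$,~$4$. This order is prime
to~$p$, which makes the two vectors independent modulo~$p$.

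If $p=r=3$, then $P$ is a permutation of $(t,t,t,t^{-3})$, and the branch is
unique by~\eqref{eq.excluded}.

If $p=r=2$, then, up to permutation, $P=(t,t,1,t^{-2})$ with $t\ne1$, or
$P=(t,t,t^2,t^{-4})$ with $t^3\ne1$. The branch is unique unless the last
coordinate equals~$t$, that is, unless $k=3$ or $k=5$, respectively. In these
two cases there are three branches, on which $t_0=-t_3$, $t_1=-t_3$, and
$t_0=-t_1$. Their exponent vectors are pairwise independent modulo~$2$, so we
can assume that $f$ vanishes on the first two. We have $e=96$ or $160$, and
$E_P\subset X_{e/2}$ by~\eqref{eq.orders}. Put $x:=-t_0/t_3$ and
$y:=-t_1/t_3$. The element
\[
(x^{e/2}-1)(y^{e/2}-1)-(x-1)(y^{e/2}-1)-(y-1)(x^{e/2}-1)\in\fb
\]
vanishes on the first two branches. On the third one, $y=-x=t^k$, and this
element equals $t^{ke}-1$, a unit multiple of $t^e-1$. Hence, $f\in\fb$.

\smallskip
\emph{Case 2\/}: $F(P)=0$ and $p\ge5$.
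The points of~$Z$ with $F=0$ and the nodes have order prime to~$p$, except for
the nodes of order~$10$ when $p=5$. By~\eqref{eq.excluded}, none of these
points other than~$P$ has prime-to-$p$ part~$P$. Let $\psi$ be the
polynomial~\eqref{eq.psi} for the degree~$e$, divided by $v+1$ if $P$ is a
decomposable node. Then $\Lambda_P/(J(Z),\psi)$ is free over~$W$, and its
generic fiber is the reduced set $(Y_e)_P$. Hence, $J(Y_e)=J(Z)+(\psi)$.

Choose $g=t_0t_i$, $i\ne0$, with $g(P)=1$. The element $f:=(g^e-1)/(g-1)$ lies
in both $J(E)$ and $J(Y_e)$. In particular, $f\equiv f'\psi$ modulo $J(Z)$ for
some $f'\in\Lambda_P$. Take a branch, and let $t_P$ be the parameter of~$P$ on
it. The exponent of~$g$ on this branch is $\pm1$, $\pm2$, or~$\pm3$.
Therefore, both $f$ and $\psi$ restrict to unit multiples of
$(t^e-1)/(t-t_P)$. Thus, $f'$ is a unit and $\psi\in\fb$.

\smallskip
\emph{Case 3\/}: $F(P)=0$ and $p\le3$.
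Let $\Psi_l(v)$ be the minimal polynomial of the value of~$v$ at a root of
unity~$u$ of order~$l$, and let $\Psi$ be the product of the $\Psi_l$ with
$l\mid e/r$ and $l>6$. The ring $\cO_r/(\Psi)$ is reduced and free over~$\Z$,
and its points lie in~$Y_e$. Hence, $J(Y_e)\subset J(Z)+(\Psi)$, and it
suffices to show that $\Psi\in\fb$.

By \eqref{eq.j} and~\eqref{eq.excluded}, up to permutation, $P$ is one of
\begin{align*}
p=3\colon&\quad(\ii,-\ii,-1,-1),\quad(\ii,-\ii,1,1),\quad(1,-1,-1,1);\\
p=2\colon&\quad(1,\omega,\omega^2,1),\quad(\omega,\omega,\omega^2,\omega^2).
\end{align*}
By~\eqref{eq.orders}, the orbits meeting $E_P$ are among those
in~\eqref{eq.table}, and they are found by reducing the quadruples modulo~$k$.
There are none for the first point. We consider the other four in turn.

(a) $P=(\ii,-\ii,1,1)$, $e=108$. The only orbit is $(1,19,24,28)$, and
$-t_0t_1$ has order~$18$ on~$E_P$. Since $u=-t_0t_1$ on both branches, we have
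$\Psi_{18}\in\fb$.

(b) $P=(1,-1,-1,1)$, $e=162$. Here $\Psi=\Psi_9\Psi_{27}\Psi_{81}$, and the
orbits are the three orbits of order~$18$. It suffices to show that, for each
of these orbits~$\Omega$, every factor of~$\Psi$ lies in $J(Z)+J(\Omega)$.
Write the coordinates of a character in~$\Omega$ as $(-\xi)^{a_i}$, where
$\xi$ has order~$9$. The values of $\sigma_1$ and~$q_2$ are as follows:
\[
\begin{array}{lll}
(1,6,14,15)\colon&\sigma_1=\xi^5-\xi,&q_2=2-\xi-\xi^{-1},\\
(1,7,12,16)\colon&\sigma_1=\xi^3-\xi,&q_2=1-2\xi-2\xi^{-1},\\
(1,9,12,14)\colon&\sigma_1=\xi^5+\xi^3-\xi-1,&q_2=2-\xi^4-\xi^{-4}.
\end{array}
\]
In each case, $\sigma_1$ is a uniformizer of $\Z_3[\xi]$. Hence, evaluation is
an epimorphism $\Z_3[\sigma_1,\sigma_2,\sigma_3]\to\Z_3[\xi]$, and its kernel
vanishes on~$\Omega$. The value of $q_2$ has valuation~$2$. The value of $v-2$
is a real non-unit, so it has valuation at least~$2$. Since $\Psi_{3^a}(2)=3$,
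the value of $\Psi_{3^a}(v)$ is a multiple of that of~$q_2$, as required.

(c) $P=(1,\omega,\omega^2,1)$, $e=96$. Here $r=3$, and $v=t_1^3=t_2^3$ on both
branches. The orbits are $(1,6,8,9)$ and $(2,9,16,21)$, on which
$(t_2/t_1)^6=-1$, and $(1,12,17,18)$, on which $t_1^{12}=-1$. Thus, $J(E)$
contains $((t_2/t_1)^6+1)(t_1^{12}+1)$ and $t_1^{24}-1$. Hence, $\fb$ contains
$2(v^4+1)$ and $v^8-1$, and so it contains the divisor $(v^4+1)(v^8+1)$
of~$\Psi$.

(d) $P=(\omega,\omega,\omega^2,\omega^2)$, $e=96$. Put $y:=t_0t_1$. On all
four branches, $v=-y-y^{-1}$. Hence, modulo $J(Z)$ and up to a unit,
\[
\Psi=(y^{12}+1)(y^6+1)(y^{24}+1).
\]
There are four orbits. On $(1,8,17,22)$ and $(1,25,32,38)$, we have
$y^{12}+1=0$. On $\Omega_1=(1,8,19,20)$ and $\Omega_2=(1,11,17,19)$, we have
$y^6=1$, so that the other two factors equal~$2$. Furthermore,
\[
\begin{array}{lll}
\Omega_1\colon&(v,s,\sigma_1\sigma_3)=(-1,\pm\sqrt6,2),&q_2^2-4q_2=2,\\
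\Omega_2\colon&(v,s,\sigma_1\sigma_3)=(1,0,2),&q_1=2.
\end{array}
\]
Therefore, $y^6+1\in J(Z)+J(\Omega_1)$ and $y^{24}+1\in J(Z)+J(\Omega_2)$.
Multiplying the three factors, we obtain $\Psi\in\fb$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
The integrality is part of Theorem~\ref{th.primitive}. In view of
Proposition~\ref{prop.nu}, \eqref{eq.pullback}, and~\eqref{eq.tS}, we must
prove that
\[
M(Y_m\cup E_m)=M(Y_m)+\sum_{e\mid m,\ e\le180}M(Y_e\cup E_e).
\]
This can be checked after localization at each pair $p$, $P$ as in
\S\ref{s.local}. There is nothing to prove if $(E_m)_P=\varnothing$.
Otherwise, $k\mid m$; let $e=kp^a$ be as in Lemma~\ref{lem.local}. If
$e\nmid m$, then $(X_m)_P=(X_{e'})_P$ for $e':=\gcd(m,e)$, and the summand
with index~$e'$ is the whole module.

Assume that $e\mid m$. Then $(E_m)_P=(E_e)_P=E_P$. Since
$J(Z)\subset J(Y_m)\subset J(Y_e)$, Lemma~\ref{lem.local} shows that $J(Y_m)$
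and $J(Y_e)$ have the same image~$I$ in $\cO(E)_P$. Thus, for both $l=m$ and
$l=e$, the kernel of $\cO(Y_l\cup E_l)_P\to\cO(Y_l)_P$ is~$I$. Dualizing, we
obtain exact sequences
\[
0\longrightarrow M(Y_l)_P\longrightarrow M(Y_l\cup E_l)_P
\longrightarrow\Hom_W(I,W)\longrightarrow0,\qquad l=e,m,
\]
which are compatible with the inclusions. Hence,
$M(Y_m\cup E_m)_P=M(Y_m)_P+M(Y_e\cup E_e)_P$, as required.

The bound is sharp because there are exceptional characters of order~$180$.
Finally, by~\eqref{eq.tS}, one has $\Pic\Phi_m=\tS_m$ if and only if
$E_m=\varnothing$. The eight numbers in the statement are the elements
of~\eqref{eq.orders} that are minimal with respect to divisibility.
\qed

\subsection{Proof of Corollary~\ref{cor.explicit}}\label{proof.cor}
In all three cases, $\Pic\Phi_m=\tS_m$ and only one value of~$r$ divides~$m$.

In case~(1), we have $\fa_3=\Lambda$ and $\epsilon=1$. Since $d$ is odd,
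$g:=\sigma_3(\sigma_3+1)^2(\sigma_3^2+1)$ is a unit in $\cO_3/(\psi)$, so
$\Theta_3(g)$ generates the image of~$\Theta_3$. For $u^d=1$, $u\ne1$, one has
\[
g\rho_3=\frac u{(u-1)^2}=\frac1d\sum_{j=1}^{d-1}\frac{j(d-j)}2\,u^j,
\]
as can be seen by multiplying by $u-2+u^{-1}$. It remains to note that the
curves $w((t_0^{3j})^*C_3)$, $w\in\fW_3$, are the four curves~$C_{ij}$.

In case~(2), we have $\fa_2=\Lambda$. In case~(3), $\fa_2$ is the ideal of the
$48$ nodes with $v=0$. It equals $(\sigma_2,s+2,q_2)$, because the quotient by
the latter ideal is free of rank~$48$. Finally, $\Theta_2(q_2)=0$.
\qed

\section{The degrees of generators}\label{S.degree}

Let $\bA_m\subset\Pic\Phi_m$ be the subgroup generated by the lines and the
Aoki--Shioda curves. For $D\in\Pic\Phi_m$, put
$\|D\|^2:=(D\cdot h)^2/m-D^2$. By the Hodge index theorem, this is a positive
definite form on $\Pic\Phi_m/\Z h$. Writing the projection of~$D$ to
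$h^\perp\otimes\Q$ as $f_*\delta$ and using~\eqref{eq.Pham}, we obtain
\begin{equation}\label{eq.norm}
\|D\|^2=m^3\sum_{\chi\in X_m}\frac{|\mu_D(\chi)|^2}{|Q(\chi)|}.
\end{equation}
Note that $|Q|\le16$. By Proposition~\ref{prop.curves}, on $X_m\cap\Gamma_n$
one has
\begin{equation}\label{eq.size}
m^2|\mu_n|^2/|Q|=\tfrac12,\ \tfrac13,\ 1\quad\text{for $n=2,3,4$,
respectively}.
\end{equation}

\subsection{Short classes}

\begin{proposition}\label{prop.short}
There is an absolute constant $c>0$ such that every $D\in\Pic\Phi_m$ with
$\|D\|^2\le cm^3$ lies in~$\bA_m$.
\end{proposition}

\begin{proof}
Let $\|D\|^2=\theta^2m^3$, $\theta\ge0$. All constants implied below are
absolute. By~\eqref{eq.norm}, we have $|\mu_D|\le4\theta$. Choose an element
$f\in\Lambda$ that is divisible by~$F$, vanishes on~$Z$, and has no zeros
on~$E$. Then $f\mu_D$ lies in the fixed lattice $M(E)$ and has size
$O(\theta)$. Hence, if $\theta$ is small, $\mu_D$ vanishes on~$E$.

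Let $\Gamma=w\Gamma_n$ be one of the $28$ curves constituting~$Z$. Their
exponent vectors are pairwise non-proportional. Hence, for each other
curve~$\Gamma'$, there is a binomial $g-1$ that vanishes on $\Gamma'$ and
restricts to $t^a-1$, $a\ne0$, on~$\Gamma$. Multiply these binomials by each
other, by~$F$, and by a suitable further factor. We obtain an element
$f_\Gamma\in(F)$ that vanishes on all the other curves and restricts to
$(t^N-1)^k$ on~$\Gamma$. Here $N$ and $k$ can be chosen independent
of~$\Gamma$ and~$m$, with $12\mid N$.

Assume that $r\mid m$. Define
$b=\sum_{j\in\Z/m}b_jt^j\in(R\otimes\Q)[t]/(t^m-1)$ by its values:
\[
b(t):=\mu_D(w\chi_n(t))/\mu_n(t)\ \text{ if $t^N\ne1$},\qquad
b(t):=0\ \text{ if $t^N=1$}.
\]
By Parseval's identity, \eqref{eq.norm}, and~\eqref{eq.size}, the mean value
of $|b_j|^2$ is at most $3\theta^2$. Hence, the mean value of $|b_j|$ is at
most $2\theta$. The measure $f_\Gamma\mu_D$ is integral and supported
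on~$\Gamma$. By Corollary~\ref{cor.curves}, it follows that $(t^N-1)^{k+1}b$
has coefficients in~$R$. In other words, the sequence
$\beta(j):=b_j\bmod R$, with values in $\C/R$, satisfies
$\nabla^{k+1}\beta=0$, where $\nabla\beta(j):=\beta(j+N)-\beta(j)$.

We claim that $\nabla\beta=0$ if $\theta$ is small. Otherwise, let $l\ge1$ be
maximal with $\nabla^l\beta\ne0$, and put $\gamma:=\nabla^{l-1}\beta$. Denote
by $|\cdot|$ the distance to~$0$ in $\C/R$. The mean value of $|\gamma|$ is at
most $2^k\theta$. On the other hand, $\nabla\gamma$ is a nonzero
constant~$\alpha$ on some coset of the subgroup of $\Z/m$ generated by~$N$.
Repeated doubling gives an integer~$a$ with $|a\alpha|\ge1/4$. Then
$|\gamma(j)|+|\gamma(j+aN)|\ge1/4$ on this coset, and the mean value of
$|\gamma|$ is at least $1/(8N)$. This proves the claim.

Write $b=b'+b''$, where $b'_j$ is a shortest representative of~$\beta(j)$,
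chosen to depend on $\beta(j)$ only. Then $b''\in R[t]$, $(t^N-1)b'=0$, and
all values of $b''$ are $O(m\theta)$. Put
\[
D':=D-\sum_\Gamma w(b''\cdot C_n)\in D+\bA_m.
\]
Since $|\mu_n|\le2/m$, we have $\mu_{D'}=O(\theta)$. Let $\Sigma$ be the
finite set of the points with $t^N=1$ on the $28$ curves. A point of
$Y_m\smallsetminus\Sigma$ lies on a single curve~$\Gamma$, because $f_\Gamma$
does not vanish there. At such a point, $b''=b$ and $\mu_{D'}=0$. Thus,
$\nu_{D'}$ lies in the fixed lattice $M(\Sigma)$ and has size $O(\theta)$. If
$\theta$ is small, then $\nu_{D'}=0$, that is, $D'\in\bS_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.degree}}
By adjunction, an irreducible curve~$D$ of degree~$l$ has
$D^2\ge-2-(m-4)l$, so that $\|D\|^2\le l^2/m+ml$. Hence, the last statement of
the theorem follows from Proposition~\ref{prop.short}, with any $c_1>0$ such
that $c_1^2+c_1\le c$.

For the lower bound, it remains to check that $\bA_m$ is a proper subgroup
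of~$\tS_m$. Take $r=2$ if $m$ is even and $r=3$ otherwise. As $d\ge3$, there
is a character $\chi_r(t)\in Y_m$ for which the order of~$u$ is a power of a
prime~$p$. Let $\fm\subset\Lambda$ be a maximal ideal containing $p$ and the
ideal of this character. We show that $\nu_C\in\fm M(Y_m)$ for each curve
$C=wC_n$.

On $\Gamma_n$, we have $F=(u-1)F_1$, where $F_1\in\Z[u^{\pm1}]$ vanishes on
$L_m\cap\Gamma_n$. Hence,
\[
\nu_C\in(w(t_0)^r-1)M',\qquad M':=M(Y_m\cap w\Gamma_n).
\]
If $J(w\Gamma_n)\not\subset\fm$, then $M'=\fm M'$. Otherwise, $w\Gamma_n$ lies
in the chosen curve~$Z_r$ by~\eqref{eq.disjoint}. Modulo~$\fm$, the function
$v$ takes the value corresponding to $u=1$, and so $w(t_0)^r-1\in\fm$. Thus,
$\nu(\bA_m)\subset\fm M(Y_m)$. Since $M(Y_m)$ is a faithful
$\cO(Y_m)$-module, Nakayama's lemma gives $\fm M(Y_m)\ne M(Y_m)$.

For the upper bound, we span $(\Pic\Phi_m/\Z h)\otimes\Q$ by the following
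classes~$D_i$:
\begin{itemize}
\item the $3m^2$ lines, with $\|D_i\|^2\le m$;
\item $O(m)$ Aoki--Shioda curves, with $\|D_i\|^2=O(m^2)$, see
Corollary~\ref{cor.curves} and~\eqref{eq.size};
\item a basis of $M(E_m)$, with $\|D_i\|^2=O(m^3)$ by~\eqref{eq.norm}; the
basis is fixed once for each of the finitely many possible sets~$E_m$.
\end{itemize}
Then $\sum\|D_i\|^2\le Km^3$ for an absolute constant $K\ge1$. Given a class
$D\equiv\sum x_iD_i$ modulo $\Q h$, round the $x_i$ independently to adjacent
integers $n_i$ with expectation~$x_i$. The expectation of
$\|D-\sum n_iD_i\|^2$ is at most $\frac14Km^3$. Hence, $\Pic\Phi_m$ is
generated by~$h$ and by classes~$D$ with $\|D\|^2\le Km^3$.

Add a multiple of~$h$ to such a class so that $a:=D\cdot h/m$ satisfies
$(K+1)m\le a<(K+1)m+1$. The canonical class is $(m-4)h$, so $H^2(D)=0$. By the
Riemann--Roch theorem,
\[
\dim H^0(D)\ge1+\tfrac12\bigl(ma(a-m+4)-\|D\|^2\bigr)>0.
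\]
Thus, $D$ is effective, of degree $am\le(K+2)m^2$.
\qed

\begin{thebibliography}{99}

\bibitem{Aoki}
N.~Aoki, \emph{On some arithmetic problems related to the Hodge cycles on the
Fermat varieties}, Math. Ann. \textbf{266} (1983), 23--54.

\bibitem{AS}
N.~Aoki and T.~Shioda, \emph{Generators of the N\'eron--Severi group of a
Fermat surface}, Arithmetic and geometry, Vol.~I, Progr. Math., vol.~35,
Birkh\"auser, 1983, 1--12. Correction and supplement: Comment. Math. Univ. St.
Pauli \textbf{59} (2010), no.~1.

\bibitem{Deg}
A.~Degtyarev, \emph{Lines generate the Picard groups of certain Fermat
surfaces}, J. Number Theory \textbf{147} (2015), 454--477; arXiv:1305.3073.

\bibitem{Delsarte}
A.~Degtyarev, \emph{On the N\'eron--Severi lattice of a Delsarte surface},
Kyoto J. Math. \textbf{56} (2016), 611--632.

\bibitem{DS}
A.~Degtyarev and I.~Shimada, \emph{On the topology of projective subspaces in
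complex Fermat varieties}, J. Math. Soc. Japan \textbf{68} (2016), 975--996.

\bibitem{Looijenga}
E.~Looijenga, \emph{Fermat varieties and the periods of some hypersurfaces},
Adv. Stud. Pure Math. \textbf{58} (2010), 47--67; arXiv:1005.1733.

\bibitem{MN}
W.~Meyer and W.~Neutsch, \emph{Fermatquadrupel}, Math. Ann. \textbf{256}
(1981), 51--62.

\bibitem{Pham}
F.~Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et
ramification des int\'egrales}, Bull. Soc. Math. France \textbf{93} (1965),
333--367.

\bibitem{SSvL}
M.~Sch\"utt, T.~Shioda, and R.~van Luijk, \emph{Lines on Fermat surfaces},
J. Number Theory \textbf{130} (2010), 1939--1963.

\bibitem{Serre}
J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67,
Springer, 1979.

\bibitem{Shioda}
T.~Shioda, \emph{On the Picard number of a Fermat surface}, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. \textbf{28} (1981), 725--734.

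\bibitem{Terasoma}
T.~Terasoma, \emph{Period integral of open Fermat surfaces and special values
of hypergeometric functions}, arXiv:1801.01251.

\end{thebibliography}

\end{document}
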